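\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\g}{\mathfrak g}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\spn}{\operatorname{span}}

\begin{document}

\title[Congruent projections without diameters]{On bodies with congruent projections: removing the condition on diameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Projections of convex bodies}

\begin{abstract}
Let $k\ge4$ be even, and let $K$ and $L$ be convex bodies in $\R^n$, $n>k$, whose projections onto all $k$ dimensional subspaces are directly congruent and have no rotational symmetries. We prove that $K$ is a translate of $\pm L$. Nothing is assumed about the diameters or the boundaries of the bodies. If the support function of $K$ is real analytic, we reach the same conclusion for every $k\ge3$, for arbitrary congruences, and with no condition on symmetries.
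\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the following question \cite[Problem 3.2]{Ga}.

\begin{problem}\label{pr}
Let $2\le k\le n-1$. If two convex bodies $K,L\subset\R^n$ have congruent projections $K|H$ and $L|H$ on every $k$ dimensional subspace $H$, must $K$ be a translate of $L$ or of $-L$?
\end{problem}

Two subsets of $H$ are \emph{congruent} if an orthogonal map of $H$ takes one of them to a translate of the other, and \emph{directly congruent} if a rotation does so. An $O(k)$ (or $SO(k)$) \emph{symmetry} of a set is an orthogonal map (or a rotation), other than the identity, that takes the set to a translate of itself.

The answer is positive when the projections are translates of each other \cite[Theorem 3.1.3]{Ga}, and for polytopes \cite{MyR}. For $k=2$, Golubyatnikov \cite[Theorem 2.1.1]{Go} proved it for directly congruent projections without $SO(2)$ symmetries; see also \cite{My,R}. In general it is negative, by examples of Zhang \cite{Zh}.

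Alfonseca, Cordier and Ryabogin obtained analogues of Golubyatnikov's theorem for $k=3$ in \cite{ACR1} and for $k=4$ in \cite{ACR2}. The main theorem of \cite{ACR2} concerns bodies in $\R^5$ with countably many diameters. It assumes that the projections onto the hyperplanes parallel to one diameter are directly congruent and have no $SO(4)$ symmetries, and that certain three dimensional projections have no $O(3)$ symmetries. The diameter serves to eliminate the translations, and the case of bodies with no condition on their diameters is left open there. We remove this condition, together with the one on three dimensional projections, and replace $k=4$ by any even $k\geq 4$.

\subsection{Results about projections without symmetries}

\begin{theorem}\label{t1}
Let $n\ge5$ be odd, and let $K$ and $L$ be convex bodies in $\R^n$. Suppose that for every hyperplane $H$ the projections $K|H$, $L|H$ are directly congruent and have no $SO(n-1)$ symmetries. Then $K=L+b$ or $K=-L+b$ for some $b\in\R^n$.
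\end{theorem}

\begin{corollary}\label{c1}
Let $k$ be even, $4\le k\le n-1$. If the $k$ dimensional projections of two convex bodies $K,L\subset\R^n$ are directly congruent and have no $SO(k)$ symmetries, or are congruent and have no $O(k)$ symmetries, then $K$ is a translate of $\pm L$.
\end{corollary}

\subsection{Results about analytic bodies}
If one of the bodies is analytic, Problem \ref{pr} has a positive answer exactly as posed, for all $k\ge3$.

\begin{theorem}\label{t2}
Let $K$ and $L$ be convex bodies in $\R^n$, $n\ge4$, with congruent projections onto every hyperplane. If the support function of $K$ is real analytic on the unit sphere, then $K=L+b$ or $K=-L+b$ for some $b\in\R^n$.
\end{theorem}

\begin{corollary}\label{c2}
Theorem \ref{t2} remains true for projections of any fixed dimension $k$, $3\le k\le n-1$.
\end{corollary}

The condition on symmetries cannot be dropped from Theorem \ref{t1}, and analyticity cannot be weakened to $C^\infty$ in Theorem \ref{t2}. This follows from Zhang's construction, which we recall for support functions. Let $E(x)=\sum jx_j^2$, and on the unit sphere put $\alpha=\operatorname{sgn}(x_n)\chi_+(E)$, $\beta=\operatorname{sgn}(x_1)\chi_-(E)$. Here $\chi_+$ and $\chi_-$ are nonzero smooth functions supported in $(n-1,n)$ and $(1,2)$. For small $\delta$, the functions $1+\delta(\alpha\pm\beta)$ are support functions of bodies that do not agree up to sign and translation. On a subspace $H$ of dimension at least three, reversing the eigenvectors of the two smallest eigenvalues of $E|_H$ is a rotation that preserves $\alpha$ and changes the sign of $\beta$.

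Unlike \cite{ACR2}, we use the projections onto all subspaces, as in Problem \ref{pr}, and we do not treat sections. We have not proved Corollary \ref{c1} for odd $k$. For odd $k\ge3$ our argument shows that all the congruences have the same eigenvalues, so that $K$ is a translate of $L$ as soon as a single pair of projections are translates.

The proofs start by differentiating the congruence with respect to the hyperplane, an idea used by Ivanov, Mamaev and Nordskova \cite{IMN} for Banach's isometric subspace problem. We show that a nontrivial family of congruences preserves an algebraic foliation of the sphere, and we study this foliation where it is tangent to a hyperplane. As in \cite{Go}, the absence of symmetries is exploited through the topology of the sphere.

Section \ref{s2} contains the notation. Section \ref{s3} is devoted to the underlying functional equation. Theorem \ref{t1} and Corollary \ref{c1} are deduced in Section \ref{s4}, and Theorem \ref{t2} and Corollary \ref{c2} in Section \ref{s5}.

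\section{Notation and auxiliary definitions}\label{s2}

From now on $n\ge4$ and $S$ is the unit sphere of $\R^n$. For $u\in S$ we write $H=H_u=u^\perp=T_uS$, and $\xi_H$ is the projection of $\xi$ onto $H$. The inner product is extended bilinearly to $\C^n$. We keep the notation $|x|^2=x\cdot x$, and put $Q=\{x\in\C^n:|x|^2=0\}$.

Support functions are positively $1$-homogeneous. We write $f_e,f_o$ for the even and odd parts of $f$, and $f^\varepsilon(x)=f(\varepsilon x)$ for $\varepsilon=\pm1$. The notation $F\equiv G$ means that $F-G$ is linear. A skew-symmetric map $X$ is identified with the vector field $x\mapsto Xx$, and $Xf$ is the derivative of $f$ along $X$. The spherical Radon transform is injective on even distributions and bijective on even smooth functions; see \cite{He}.

\emph{Generic} means outside a proper algebraic subset. The letter $U$ denotes a subset of $S$ of positive measure, and \emph{shrinking} $U$ means passing to a smaller set of this kind. We discard null sets without comment. Thus the points of $U$ are generic points of density, and Lipschitz maps that agree on $U$ have the same derivatives there.

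\begin{definition}
A \emph{foliation} is an involutive distribution $\D(x)\subset x^\perp$ on $S$ which is a rational function of $[x]\in\R P^{n-1}$. Its conormal space is $C(x)=x^\perp\cap\D(x)^\perp$, and its codimension is $c=\dim C(x)$. A \emph{first integral} is a local, $0$-homogeneous analytic function $R$ with $\nabla R\in C$.
\end{definition}

The field $C$ extends holomorphically to all complex points outside a set of codimension two. We call these points regular. The closure $\mathcal C$ of $\{(x,\xi):\xi\in C(x)\}$ is an irreducible variety whose real points are Zariski dense.

\begin{definition}
Let $x$ be a regular complex point and $u\in C(x)$, with $|x|^2=|u|^2=1$. Then $\Gamma(x,u)$ is the group of complex orthogonal maps of $H_u$ that fix $x$ and preserve the restrictions to $H_u$ of all first integrals defined near $x$.
\end{definition}

The jets of first integrals are given by linear equations with rational coefficients. By the Hilbert basis theorem, the condition $\gamma\in\Gamma(x,u)$ is therefore algebraic in $(x,u,\gamma)$.

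\section{A result about a functional equation on the sphere}\label{s3}

\begin{proposition}\label{main}
Let $f$ and $g$ be support functions. Suppose that for every $u\in S$ there are $\varphi_u\in O(H_u)$ and $a_u\in H_u$ with
\begin{equation}\label{eq}
f(\varphi_ux)=g(x)+a_u\cdot x\qquad\forall x\in H_u .
\end{equation}
\begin{enumerate}[(i)]
\item Assume that $u\mapsto\varphi_u$ is locally Lipschitz, and that $Bf$ is not linear on $H$ whenever $H$ is a hyperplane and $0\ne B\in\so(H)$. Then the eigenvalues of $\varphi_u$ do not depend on $u$.
\item If $f$ and $g$ are real analytic on $S$, then $f\equiv g^\varepsilon$ for some $\varepsilon=\pm1$.
\end{enumerate}
\end{proposition}

\subsection{Auxiliary Lemmata: rational relations}

In this subsection and the next, $\varphi=\varphi_u$ is locally Lipschitz on an open set containing $U$. So is $a_u$, as one sees by taking first moments in \eqref{eq}. For $v\in H$ put $A_v=\varphi^{-1}\nabla_v\varphi\in\so(H)$, where $\nabla_v$ is the covariant derivative on $S$.

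On the manifold of orthonormal pairs $(u,x)$ consider the maps $\pi_1=\varphi_ux$ and $\pi_2=x$. We write a tangent vector as $V=(v,w)$, with $v=\dot u$ and $w=(\dot x)_H$. Then
\[
d\pi_1V=\varphi(w+A_vx)-(v\cdot\varphi x)u,\qquad d\pi_2V=w-(v\cdot x)u .
\]
Preimages of null sets under $\pi_1,\pi_2$ are null. Hence, almost everywhere,
\begin{equation}\label{deq}
\nabla f(\varphi x)\cdot d\pi_1V-\nabla g(x)\cdot d\pi_2V=V(a_u\cdot x).
\end{equation}
The same identity holds for $f_o,g_o$, and with zero on the right for $f_e,g_e$.

We call $u$ \emph{nondegenerate} if $A_vx\ne0$ for some $x,v\in H$ such that $x$, $\varphi x$ are independent and orthogonal to $v$. In this case, for generic $x\in H$, the spaces
\begin{equation}\label{ker}
\begin{aligned}
d\pi_1(\ker d\pi_2)&=\{\varphi A_vx-(v\cdot\varphi x)u:\ v\perp x\},\\
d\pi_2(\ker d\pi_1)&=\{A_vx+(v\cdot x)u:\ v\perp\varphi x\}
\end{aligned}
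\end{equation}
have dimension at least two and are not contained in $H$.

\begin{lemma}\label{deg}
If $u$ is degenerate, then $\varphi=\pm I$, or $A=0$, or one of $\pm\varphi$ is the reflection in a hyperplane $e^\perp$ of $H$ and $A_v=0$ for $v\perp e$.
\end{lemma}

\begin{proof}
In the case of a reflection, if $v\perp e$, then $A_v$ vanishes on $v^\perp$. Being skew, it is zero. In the remaining cases with $\varphi\ne\pm I$, the complex eigenspaces of $\varphi$ have codimension at least two. Each coordinate of $A_vx$ is a form $v\cdot Mx$, where $Mx=\alpha x+\beta\varphi x$ off these eigenspaces. The coefficients $\alpha,\beta$ are holomorphic and $0$-homogeneous, so they are constant by Hartogs' theorem. Thus $A_vx=(v\cdot x)b+(v\cdot\varphi x)b'$ for some vectors $b,b'$. Now $x\cdot A_vx=0$ gives $(b\cdot x)x+(b'\cdot x)\varphi x=0$, and $b=b'=0$.
\end{proof}

Let $\ell(x)\subset\R^m$ be a subspace that depends measurably on $x\in\R P^{n-1}$. The \emph{hull} of $\ell$ on a set of positive measure in a projective space is the smallest rational field of subspaces containing $\ell$ almost everywhere on that set. By exhaustion, we split $\R P^{n-1}$, up to a null set, into countably many sets $Y_i$ such that $\ell$ has the same hull $W_i$ on all subsets of $Y_i$ of positive measure. The next Lemma adapts the classical argument for separately rational functions (cf.\ \cite{BM}).

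\begin{lemma}\label{rat}
Let $W_u$ be the hull of $\ell$ on the projective space of $H_u$. Suppose that $\dim W_u-\dim\ell(x)\le n-3$ for all $u\in U$ and all $x$. Then, for almost every $u\in U$, $W_u$ is the restriction of the sum of those $W_i$ for which $Y_i\cap H_u$ has positive measure in $H_u$.
\end{lemma}

\begin{proof}
The polynomial relations of a given degree that $\ell$ satisfies on $H_u$ form the kernel of a Gram matrix. So $W_u$ is measurable in $u$, and we may assume that its degree is bounded. Let $Y$ be the set of $x$ for which $U\cap x^\perp$ has positive measure in $S\cap x^\perp$. For $x\in Y$, let $W(x)\supset\ell(x)$ be the largest subspace contained in $W_u(x)$ for almost all $u\in U\cap x^\perp$.

We claim that every $Y'\subset Y$ of positive measure has a subset of positive measure on which $W$ is rational. This implies $W_i\subset W$ almost everywhere on $Y_i\cap Y$. By Fubini's theorem, $W_u$ then contains the sum in question. The opposite inclusion follows from the minimality of $W_u$.

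To prove the claim, intersect the spaces $W_u(x)$ one at a time. Until $W(x)$ is reached, a set of choices of positive measure lowers the dimension. Hence
\[
W(x)=W_{u_1}(x)\cap\dots\cap W_{u_{n-2}}(x)
\]
for a set of tuples in $U\cap x^\perp$ of positive measure. The right side is rational, of bounded degree, on the projective line orthogonal to the tuple. By Fubini's theorem we can select one tuple for each line so that equality holds on a set of positive measure of pairs (point of $Y'$, line through it). Applying the theorem again, we find affine coordinates and a set $Y''\subset Y'$ of positive measure with the following property. On the intersection of $Y''$ with any line parallel to an axis, the entries of the projection onto $W$ are rational of degree at most $d$, for a fixed $d$.

Near a point of density of $Y''$ there are sets $T_1,\dots,T_{n-1}$ of $2d+1$ numbers each such that $\prod(T_j\cup\{x_j\})\subset Y''$ for a set of points $x$ of positive measure. A rational function of degree at most $d$ is determined by $2d+1$ values. Interpolating in one coordinate after another, we express $W(x)$ through the values of $W$ on $\prod T_j$ by one of finitely many rational formulas.
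\end{proof}

Two foliations $\D_1,\D_2$ are \emph{matched} on $U$ if, for $u\in U$ and generic $x\in H_u$,
\[
d\pi_1V\in\D_1(\varphi x)\iff d\pi_2V\in\D_2(x).
\]
Until the end of Subsection \ref{ss2}, $U$ consists of nondegenerate points. Matched foliations contain the spaces \eqref{ker}. So they have the same codimension $c\le n-3$, and are transversal to $H_u$ at its generic points.

\begin{lemma}\label{fol}
After shrinking $U$, there are a foliation $\D_f$ and a rational linear form $\omega_f$ on it with the following property for $u\in U$. A rational field $X(x)\in x^\perp$, defined along $H_u$, lies in $\D_f$ if and only if $Xf_e=0$ and $Xf_o$ is rational, almost everywhere on $H_u$; in this case $Xf=\omega_f(X)$. The same holds for $g$, and $\D_f,\D_g$ are matched. If $\D_f=TS$, then $\omega_f$ is closed. If $f$ is analytic, then $\D_f$ and $\omega_f$ depend only on $f$.
\end{lemma}

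\begin{proof}
Apply Lemma \ref{rat} to the fields
\[
\spn\{(1,\nabla f_o),(0,x)\}\subset\R^{n+1},\qquad\spn\{\nabla f_e,x\}\subset\R^n .
\]
By \eqref{deq} and \eqref{ker}, their hulls on $H_u$ have codimension at least two, as the Lemma requires. Only countably many sums of the $W_i$ occur, so after shrinking $U$ both hulls are restrictions of fixed rational fields. Let $\D_f$ consist of the fields $X$ that are orthogonal to the second one and for which some $(-\omega_f(X),X)$ is orthogonal to the first.

The relations $Xf_e=0$ and $Xf_o=\omega_f(X)$ hold on the corresponding sets $Y_i$. By Aleksandrov's theorem, $\nabla f$ has a symmetric derivative almost everywhere. We may therefore differentiate these relations at points of density, and they pass to brackets. This proves involutivity, and closedness when $\D_f=TS$. The foliations are matched by \eqref{deq}. For analytic $f$, the hull is the same on all the sets $Y_i$.
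\end{proof}

\subsection{Auxiliary Lemmata: an invariant foliation}\label{ss2}

\begin{lemma}\label{sim}
Let $P_1,P_2$ be real forms of degree $d\ge2$, irreducible over $\R$ and not proportional to $|x|^2$. If $P_1\circ\varphi_u=\kappa(u)P_2$ on $H_u$ for all $u\in U$, then $P_1$ and $P_2$ are proportional.
\end{lemma}

\begin{proof}
Let $J$ be a homogeneous $O(n-1)$ invariant of even degree $j$ on forms of degree $d$. Then $J(P_i|_{H_u})$ is a rational function of $u$ with poles only on $Q$. Taking for $J$ the squared norm, we extend $\kappa^2$ to a $0$-homogeneous rational function. It is smooth and positive on $S$, because $P_1,P_2$ have no real linear factors. For every $J$ we have identically
\begin{equation}\label{inv}
J(P_1|_{H_u})=\kappa(u)^jJ(P_2|_{H_u}).
\end{equation}
In particular, $P_1^2$ and $\kappa(u)^2P_2^2$ have the same moments on every real equator. So the Radon transform of $\log(P_1^2/P_2^2)$ is $\log\kappa^2$, and $P_1^2/P_2^2$ is smooth and positive on $S$. If $\kappa^2$ is constant, so is this quotient. If one of the forms has a zero on $S$, then the Taylor series of $P_1^2$ and $P_2^2$ at that point differ by a unit. They then generate the same proper ideal of the local ring, and have a common factor. In both cases we are done.

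Suppose that the forms have no zeros on $S$ and $\kappa^2$ is not constant. Interchanging the forms if necessary, we may assume that $\kappa^2$ vanishes on an irreducible complex hypersurface $Z\ne Q$. Take a generic $u\in Z$. By \eqref{inv} and the Hilbert--Mumford criterion \cite{MFK}, there is a one-parameter subgroup $\rho(t)$ of the complex group $SO(H_u)$ with $P_1\circ\rho(t)\to0$ on $H_u$ as $t\to0$. Let $-m<0$ be its lowest weight and $o\in Q$ a vector of that weight. All weights are at most $m$. Hence $P_1|_{H_u}$ has no monomial of degree at least $d/2$ in the coordinate along $o$. In other words, it vanishes at $o$ to order greater than $d/2$.

The form $P_1$ itself vanishes at $o$ to order at most $d/2$, since otherwise it would vanish on the real line through $o$ and $\bar o$. So $H_u$ is a component of the tangent cone of $\{P_1=0\}$ at $o$. This leaves finitely many hyperplanes for each point of $Q\cap\{P_1=0\}$, a projective variety of dimension $n-3$. But $Z$ has dimension $n-2$, a contradiction.
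\end{proof}

\begin{lemma}\label{pol}
Let $F,G$ be odd polynomials on $S$ with $F\circ\varphi_u\equiv G$ on $S\cap H_u$ for $u\in U$. Then $F\equiv G$ or $F\equiv-G$.
\end{lemma}

\begin{proof}
Put $\alpha=F+G$, $\beta=F-G$, and let $\nabla'$ be the gradient on $S\cap H_u$. The mean of $\nabla'\alpha\cdot\nabla'\beta-(n-2)\alpha\beta$ over $S\cap H_u$ is a polynomial in $u$. The corresponding quadratic form is invariant under orthogonal maps and under adding linear functions. So this polynomial vanishes on $U$, and hence on $S$.

Suppose that the top harmonic components $\alpha_a,\beta_b$ have degrees $a,b\ge3$, and let $N=a+b$. The mean of a form $\Pi$ of degree $N$ over $S\cap H_u$ is $c_N\Pi(u)$ plus terms of lower degree, where $c_0=1$ and $c_N=-\frac{N-1}{N+n-3}c_{N-2}$. Since
\[
\nabla'\alpha_a\cdot\nabla'\beta_b=\nabla\alpha_a\cdot\nabla\beta_b-\partial_u\alpha_a\,\partial_u\beta_b-ab\,\alpha_a\beta_b,
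\]
our polynomial has the leading term
\[
c_N\frac{(n-2)(a-1)(b-1)}{N-1}\,\alpha_a(u)\beta_b(u).
\]
This is not divisible by $|u|^2$, a contradiction.
\end{proof}

\begin{lemma}\label{match}
Let $\D_1,\D_2$ be matched on $U$, with $c\ge1$. Then $\D_1=\D_2$. Moreover, after shrinking $U$, a foliation $\G\subset\D_1$ that depends only on $\D_1$ is matched with itself, and has a complex first integral $h$ for which $[x]\mapsto[\nabla h(x)]$ is locally biholomorphic.
\end{lemma}

\begin{proof}
\emph{Step 1.} For a foliation $\D$, let $\eta$ be the polynomial $c$-form with coprime coefficients that represents $\Lambda^cC$. Locally $\eta=|x|^Nh\,dR_1\wedge\dots\wedge dR_c$, where $N>0$, the $R_i$ are first integrals, and $h$ is $0$-homogeneous. The restriction $\lambda$ of $dh/h$ to $\D$ is rational, because $\iota_Xd\eta=\lambda(X)\eta$ on $S$ for $X\in\D$. Let $\widehat{\mathcal C}$ be the irreducible variety obtained as the closure of
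\[
\{(x,\xi,s):\ x\text{ generic},\ \xi\cdot x=0,\ \xi\cdot X=s\lambda(X)\ \ \forall X\in\D(x)\}.
\]
Near a generic point of $Q$, the function $\tilde h=|x|^Nh$ is holomorphic and nonzero. The map
\begin{equation}\label{gauss}
x\mapsto-\frac{|x|^2\nabla h}{Nh}=x-\frac{|x|^2\nabla\tilde h}{N\tilde h}
\end{equation}
has Jacobian $-1$ on $Q$, by Euler's identity. So the projection $(x,\xi,s)\mapsto\xi$ of $\widehat{\mathcal C}$ is dominant.

\emph{Step 2.} For generic $u$, the regular points with $u\in C_i(x)$ form a projective set of dimension at most $c-1\le n-4$. Hence the pullback of $\eta_i$ to $H$ has coprime coefficients, and $\varphi^*(\eta_1|_H)=\kappa(u)\,\eta_2|_H$. Here $\kappa^2$ is the quotient of the squared norms of the two pullbacks, so it is rational. Put $\tau=\nabla\log|\kappa|$, a rational field of degree $-1$.

For $u\in U$, the forms $\pi_1^*\eta_1$ and $\kappa\,\pi_2^*\eta_2$ are decomposable, have the same kernel, and agree on the fiber over $u$. So they are equal. Their exterior derivatives agree when all arguments but one are tangent to the fiber. Indeed, such values involve only derivatives along the fiber, and the first derivative in $u$ of the restriction to the fiber. Therefore
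\begin{equation}\label{lam}
\lambda_1(d\pi_1V)=\lambda_2(d\pi_2V)+\tau\cdot v\qquad\text{whenever }d\pi_2V\in\D_2 .
\end{equation}
Let $(x,\xi,s)\in\widehat{\mathcal C}_2$, with $x$ a generic unit vector of $H$. By \eqref{lam}, the covector $\pi_2^*\xi+s\,\tau\cdot du$ equals $\pi_1^*\xi'$ for some $(\varphi x,\xi',s)\in\widehat{\mathcal C}_1$. With $q=\xi\cdot u$ and $p=\xi'\cdot u$, this says
\begin{equation}\label{cov}
\xi'=\varphi\xi_H+pu,\qquad\xi\cdot A_vx=p\,v\cdot\varphi x-q\,v\cdot x+s\,\tau\cdot v .
\end{equation}
By continuity, \eqref{cov} holds at every complex unit vector $x\in H$ near which the equations of $\widehat{\mathcal C}_2$ define a vector bundle. For $\xi=u$ it gives $p\,\varphi x=x-s\tau(u)$.

\emph{Step 3.} Suppose that $\tau$ is regular at $\xi$ for generic $(x,\xi)\in\mathcal C_2$. Then $x-s\tau(\xi)$ is generically nonzero on $\widehat{\mathcal C}_2$. By Step 2, homogeneity and dominance, the rational map $(x,\xi,s)\mapsto(x-s\tau(\xi),\xi,s)$ sends $\widehat{\mathcal C}_2$ into $\widehat{\mathcal C}_1$. Setting $s=0$, we get $C_2(x)\subset C_1(x)$, so $\D_1=\D_2$.

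At a real $\xi\neq0$, the field $\tau$ is regular unless $\eta_1$ or $\eta_2$ pulls back to zero on $\xi^\perp$. If $\eta_1$ does so, then $\xi\in C_1(x)$ at all regular $x\perp\xi$. Hence the only remaining case is that $\eta_2$ pulls back to zero on $\xi^\perp$ for all $(x,\xi)\in\mathcal C_2$. The closure $L_2$ of the set of these $\xi$ is then an irreducible cone with $L_2\cap x^\perp=C_2(x)$ for generic $x$. It has degree one, so it is a subspace of dimension $c+1\le n-2$. By symmetry, we may also assume that $C_1(x)=L_1\cap x^\perp$ for a subspace $L_1$.

Use \eqref{cov} with $s=0$. Now $p$ is a nonzero linear function of $\xi\in L_2$, determined by $\varphi\xi_H+pu\in L_1$. The second equation holds for all $x\in H\cap\xi^\perp$, so $qv-p\varphi^{-1}v-A_v\xi_H$ is a multiple of $\xi_H$. By linearity in $\xi$ and in $v$, it equals $(b\cdot v)\xi_H$ for a fixed $b\in H$. Taking the product with $\xi_H$, we obtain $q\xi_H-p\varphi\xi_H=|\xi_H|^2b$. A nonzero $\xi$ with $p=0$ shows that $b\in(L_2)_H$. Then $(L_1)_H=\varphi(L_2)_H\subset(L_2)_H$, that is, $L_1\subset L_2+\R u$. Since $u$ is generic, $L_1=L_2$.

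\emph{Step 4.} We can now take $\eta_1=\eta_2$, so that $\kappa=\pm1$ and $\tau=0$. By \eqref{lam}, the foliation $\D_1\cap\ker\lambda_1$ is matched with itself. We repeat this operation until $\lambda=0$, and call the result $\G$. Its function $h$ is a first integral, and \eqref{gauss} finishes the proof.
\end{proof}

\begin{lemma}\label{alt}
After shrinking $U$, one of the following holds.
\begin{enumerate}[(a)]
\item For some $\varepsilon$, we have $f\equiv g^\varepsilon$ on $H_u$ for all $u\in U$.
\item There are a foliation $\G\subset\D_f\cap\D_g$ with the properties in Lemma \ref{match}, and a real form $P$ without real linear factors, both determined by $(\D_f,\omega_f)$. The function $P/|x|^{\deg P}$ is a first integral of $\G$. For polynomial fields $X$ in $\G$, the poles of $\omega_f(X)$ and $\omega_g(X)$ lie on $\{|x|^2P=0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P_f$ be the product of the irreducible real forms, other than $|x|^2$, that occur in the denominators of $\omega_f(X)$ for polynomial fields $X$ in $\D_f$. The empty product is $1$. There are no real linear factors, since $\nabla f$ is bounded.

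For generic $H$, the fields in $\D_f\cap H$ produce exactly the poles $P_f|_H=0$ off $Q$. Indeed, off $Q$, $\D_f$ is transversal to $H$ outside a set of codimension two in $H$, so no new poles appear. None disappears, because the leading coefficient of $\omega_f$ at a pole is a nonzero linear form on a space of dimension at least two. By \eqref{deq} with $v=0$, the forms $P_f\circ\varphi_u$ and $P_g$ are thus proportional on $H_u$. Their factors stay irreducible on $H_u$ by Bertini's theorem. Shrinking $U$ and applying Lemma \ref{sim} to each factor, we may take $P_f=P_g=P$, and then $P\circ\varphi_u=\pm P$ on $H_u$.

It follows that the intersections of $\D_f$ and $\D_g$ with $\ker d(P/|x|^{\deg P})$ are matched. If their codimension is positive, Lemma \ref{match} gives (b). Otherwise $\omega_f,\omega_g$ are closed polynomial $1$-forms on $S$, and hence differentials of odd polynomials. On $S\cap H_u$ these polynomials equal $f_o,g_o$, while $f_e=g_e$ is constant. Lemma \ref{pol} gives (a).
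\end{proof}

From now on, $C$, $\mathcal C$ and $\Gamma$ refer to $\G$. Both projections of $\mathcal C$ are dominant. So through a generic point of $\mathcal C$, normalized to unit vectors, there passes a \emph{tangency map}: a local biholomorphism $u\mapsto x_0(u)$ of the complex unit sphere, with regular values and with $u\in C(x_0(u))$.

\begin{lemma}\label{tan}
For almost every $u\in U$ in the domain of a tangency map, $\varphi_u$ or $-\varphi_u$ belongs to $\Gamma(x_0(u),u)$.
\end{lemma}

\begin{proof}
At $x_0$ the second space in \eqref{ker} is orthogonal to $u$. Thus $v\perp\varphi x_0$ implies $v\perp x_0$, and $\varphi x_0=\varepsilon x_0$. We may assume that $\varepsilon$ is constant on $U$. For a first integral $R$, consider $E(u,x)=R(\varepsilon\varphi_ux)-R(x)$, and expand it at $x_0(u)$ in the variable $\xi\in H_u\cap x_0^\perp$. The Taylor coefficients are Lipschitz in $u$, and the constant term vanishes on $U$.

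Suppose that $E_j$, $j\ge1$, is the first term that does not vanish almost everywhere on $U$. Since $\G$ is matched with itself, $VE=0$ for $V=(v,0)$, $v\perp x$. The terms of degree $j-1$ in this identity say that $E_j$ has zero derivative in the direction $dx_0(v)$ for all $v\perp x_0$. These directions span $H_u\cap x_0^\perp$, because $dx_0$ is injective and $dx_0(v)\cdot u=-v\cdot x_0=0$. So $E_j=0$, a contradiction.
\end{proof}

\subsection{Auxiliary Lemmata: symmetries of the foliation}\label{ss3}

Local invertibility of $[x]\mapsto[\nabla R]$ is a nonempty Zariski open condition on the $2$-jets of first integrals, so it holds for generic real jets. Choose real first integrals $R_1,\dots,R_c$ with independent differentials, all close to one with this property, on a small ball. For $u$ in a small open set $\Omega\subset S$, the restriction of $R_i$ to $S\cap H_u$ has a unique critical point $x_i(u)$ in the ball, and it is nondegenerate. The map $x_0:=x_1$ is a tangency map. We can keep $(x_0(u),u)$ in any prescribed nonempty Zariski open subset of $\mathcal C$; in particular, we assume $P(x_0(u))\neq0$.

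Let $\Gamma_u$ be the compact group of real points of $\Gamma(x_0(u),u)$. It fixes every $x_i(u)$. We extend its elements to $\R^n$ by $\gamma u=u$. After shrinking $\Omega$, the pairs $(u,\gamma)$ with $\gamma\in\Gamma_u$ form an analytic bundle over $\Omega$, and the principal curvatures of the level sets of $R_i$ have constant multiplicities on $x_i(\Omega)$. For a local section $\gamma$ of the bundle, put $A_v=\gamma^{-1}\nabla_v\gamma$. Then the computation behind \eqref{deq} gives, for $R=R_i$ and $q=\partial_uR$,
\begin{equation}\label{loc}
A_vR(x)=(v\cdot\gamma x)\,q(\gamma x)-(v\cdot x)\,q(x),\qquad x\in H_u .
\end{equation}
The Lie algebra of $\Gamma_u$ consists of all $B\in\so(H_u)$ that annihilate the $R_i$ on $H_u$. Hence, conversely, every pair $(v,A_v)$ satisfying \eqref{loc} for all $i$ is tangent to the bundle.

A unit vector $e$ is \emph{special} if, for some $i$, it belongs to a simple eigenvalue of the Hessian of $R_i|_{S\cap H_u}$ at $x_i(u)$, and $\partial_e\partial_uR_i(x_i(u))\ne0$. The group $\Gamma_u$ sends each special $e$ to $\pm e$. Let $\Gamma_u^0$ be the subgroup that fixes all special vectors. It is normal, and contains all squares and the identity component. Shrinking $\Omega$, we may assume that the $\Gamma^0_u$ form a subbundle. Let $\Sigma_u\subset\R^n$ be the fixed space of $\Gamma_u^0$, and let $\g$ be the algebra of all $X\in\so(n)$ tangent to $\G$.

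\begin{lemma}\label{ext}
For $u\in\Omega$, the elements of $\Gamma^0_u$ preserve the $R_i$ on a neighborhood of $x_0(u)$ in $S$. Moreover:
\begin{enumerate}[(a)]
\item $\Gamma^0_{u'}=\Gamma^0_u$ for $u'\in S\cap\Sigma_u$ close to $u$;
\item $\Sigma_u\supset(\g u)^\perp$;
\item for generic $u\in S$, every $B\in\so(H_u)$ tangent to $\G$ along $H_u$ lies in $\g$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\gamma\in\Gamma_u^0$, $R=R_i$ and $y=x_i(u)$. We first prove that $\Psi=q\circ\gamma-q$ vanishes on $H$ near $y$. Write $x=y+\xi$ with $\xi\in H\cap y^\perp$, and denote Taylor terms by upper indices. Let $T$ be the Hessian of $R$ in $\xi$. Suppose that $\Psi^{(j)}$, $j\ge1$, is the first nonzero term of $\Psi$.

We claim that $\Psi^{(j)}$ is invariant under rotations of each eigenspace $\mathcal K$ of $T$. Let $\nu$ be the unit normal of the level sets of $R$ in $S$, and let $\mathcal K(x)$ be the principal space that continues $\mathcal K$. For $X\in\mathcal K(x)\cap H$, the vector $\partial_X\nu$ is parallel to $X$, so $\partial_X(\nu\cdot u)=0$. Hence $X$ annihilates $q/|(\nabla R)_H|$. Now let $x$ tend to $y$ in a direction $\xi$ that has nonzero components in all eigenspaces of $T$. The shape operator of the level set of $R|_{S\cap H}$ is proportional to an operator that tends to the compression of $T$ to $(T\xi)^\perp$. In this compression the eigenvalue of $\mathcal K$ has multiplicity exactly $\dim\mathcal K-1$. So $\mathcal K(x)\cap H$ is the full corresponding principal space of the section, and $\gamma$ maps it to $\mathcal K(\gamma x)\cap H$. As $\gamma$ also preserves $|(\nabla R)_H|$, the vectors $X$ annihilate $\Psi/q$. They converge to the vectors of $\mathcal K\cap\xi^\perp$, and the claim follows.

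A skew map that commutes with $T$ generates rotations of the spaces $\mathcal K$, and acts skew-symmetrically on polynomials. Therefore
\begin{equation}\label{img}
\text{its image contains no nonzero polynomial invariant under these rotations.}
\end{equation}

If $j=1$, the claim shows that $\Psi^{(1)}$ involves only coordinates along simple eigenvectors $e$. Its coefficients are $\partial_{\gamma e}q(y)-\partial_eq(y)$, and they vanish because $\gamma\in\Gamma_u^0$. So $j\ge2$. Equation \eqref{loc} with $v=y$ reads $A_yR=\Psi$. As $T$ is invertible, $A_yy=0$, and then $A_yR^{(l)}=\Psi^{(l)}$ for all $l$. If $j\ge3$, then $A_y$ commutes with $T$, contrary to \eqref{img}.

If $j=2$, the form $\Psi^{(2)}=T\xi\cdot A_y\xi$ vanishes on each $\mathcal K$. By the claim, it involves only simple eigenvectors. Since $\Psi=q\circ\gamma-q$, the map $\gamma$ has opposite signs on the two coordinates of any monomial that occurs. So $\gamma e=e$ for some simple eigenvector $e$, and \eqref{loc} gives $A_eR=(e\cdot\xi)\Psi$. Hence $A_ey=0$, $A_e$ commutes with $T$, and $A_eR^{(3)}=(e\cdot\xi)\Psi^{(2)}$. This again contradicts \eqref{img}. Thus $\Psi=0$.

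Consequently the pair $v=x_0(u)$, $A_v=0$ satisfies \eqref{loc}, and defines a vector field on the subbundle $\Gamma^0$. Since $\gamma v=v$, the map $\gamma\in O(n)$ is constant along an integral curve. The hyperplanes $H_{u(t)}$ sweep out a neighborhood of $x_0$, and $R_i\circ\gamma=R_i$ on each of them. This proves the first statement.

It implies $\Gamma_u^0\subset\Gamma_{u'}^0$ in (a), and the two groups have the same dimension and the same number of components. Differentiating $R_i\circ\gamma_u=R_i$ along a section of $\Gamma^0$, we get $\gamma^{-1}\partial_v\gamma\in\g$. This map sends $u$ to $\gamma^{-1}v-v$, and such vectors span $\Sigma_u^\perp$, which gives (b). Finally, the property in (c) holds on $\Omega$ by the first statement. It is a rank condition on a linear system that is algebraic in $u$, so it holds generically.
\end{proof}

\begin{lemma}\label{lin}
Let $r$ be odd and $1$-homogeneous. Assume that $r$ is either analytic on $S$, or rational with poles only on $\{|x|^2P=0\}$. Let $\gamma_u\in\Gamma_u$ be an analytic section over $\Omega$, and let $\Gamma'_u$ be the group generated by $\gamma_u$ and $\Gamma^0_u$. If the $\Gamma'_u$-average of $r$ is linear on $H_u$ for all $u\in\Omega$, then $r$ is linear.
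\end{lemma}

\begin{proof}
We first show that $r$ is linear on $\Sigma=\Sigma_u$, for generic $u\in\Omega$. Note that $u,x_i(u)\in\Sigma$. Also, an analytic function that is linear on an open set of two dimensional subspaces is linear, because its Hessian vanishes.

\emph{Case 1: $\gamma_u\in\Gamma_u^0$.} Let $\bar r$ be the $\Gamma^0_u$-average of $r$ on $\R^n$. By Lemma \ref{ext}(a), it is linear on $H_{u'}$ for all $u'\in\Sigma$ near $u$. If $\dim\Sigma\ge3$, we are done, since $\bar r=r$ on $\Sigma$. Let $\dim\Sigma=2$. An invariant linear function depends only on the projection $x_\Sigma$. So $\bar r(x)=r(x_\Sigma)$ on an open set, and hence identically. If $r$ is analytic, then $\bar r$ is differentiable at the nonzero points of $\Sigma^\perp$. Thus $r|_\Sigma$ is differentiable at the origin, and is linear. If $r|_\Sigma$ is rational and not linear, it has a pole along the kernel of a complex linear form on $\Sigma$. This form divides $P$, so it is not a multiple of a real one, and its real and imaginary parts span $\Sigma$. A generic $u$ lies in none of these finitely many planes.

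\emph{Case 2: $\gamma_ue=-e$ for a special vector $e$.} Let $R,y,T,\Psi$ be as in the preceding proof, for the index $i$ to which $e$ belongs. Then $e\in\Sigma$ and $\partial_e\Psi(y)\ne0$. For $u'\in\Sigma$ near $u$, the map $\gamma_{u'}$ acts on $\Sigma\cap H_{u'}$ as an involution, and $r+r\circ\gamma_{u'}$ is linear there. Consider the orthonormal triples $(u',y',z')$ in $\Sigma$ with $\gamma_{u'}y'=y'$ and $\gamma_{u'}z'=-z'$. They form a manifold of dimension $2(\dim\Sigma-2)$, which is the dimension of the Grassmannian of planes in $\Sigma$.

We check that $(u',y',z')\mapsto\spn(y',z')$ is a local diffeomorphism at $(u,y,e)$. Let $E_0=\spn(y,e)$, and take a vector in the kernel of the differential, with $\dot u'=v$. Then $v\perp E_0$ and $A_vE_0\subset E_0$. The first order terms of \eqref{loc} give $TA_vy=q(y)(\gamma^{-1}v-v)$. The left side is parallel to $e$ and the right side is orthogonal to $e$. So $\gamma v=v$, and $A_v=0$ on $E_0$. The second order terms now give $T\xi\cdot A_v\xi=(v\cdot\xi)\Psi^{(1)}(\xi)$. Polarizing at $(v,e)$, we get $0=|v|^2\partial_e\Psi(y)$. Hence $v=0$, and the kernel is trivial.

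Thus each plane $E\subset\Sigma$ near $E_0$ has an orthonormal basis $y',z'$, analytic in $E$, with the following property. The reflection $\sigma$ of $E$ with axis $y'$ preserves all the $R_l$ near $y'$, and $r+r\circ\sigma$ is linear on $E$. Fix a three dimensional subspace $J\subset\Sigma$ near $\spn(y,e,u)$, and let $E$ vary in $J$, with unit normal $m$. Write $x=y'\cos\theta+z'\sin\theta$ and $q_l=\partial_mR_l$. Equation \eqref{loc}, written in $J$ for $v=y'$ and $v=z'$, gives
\[
a_1\partial_\theta R_l=(q_l\circ\sigma-q_l)\cos\theta,\qquad a_2\partial_\theta R_l=-(q_l\circ\sigma+q_l)\sin\theta .
\]
The constants $a_1,a_2$ do not depend on $l$, and $a_1\ne0$ because $\partial_e\Psi(y)\ne0$. Therefore the field
\[
2\sin\theta\cos\theta\;m+(a_1\sin\theta+a_2\cos\theta)\,\partial_\theta
\]
is tangent to $\G$ near $y'$. As $q(y)\ne0$, the intersection $\G\cap J$ is a rational line field on $S\cap J$. By rationality, the displayed field spans it along the whole circle $S\cap E$. So a generic $E$ is tangent to this line field both at $y'$ and at $z'$.

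For a regular point $x$ of the line field, let $E(x)$ be the plane spanned by $x$ and the line at $x$, and let $\sigma_x$ be its reflection with axis $x$. We know that $r+r\circ\sigma_x$ is linear on $E(x)$ for $x=y'$. These points fill an open subset of $S\cap J$, since $y'$ determines $E$. The line field has finitely many singular points, so by analytic continuation the same is true at all regular $x$, and in particular at $z'$. But $\sigma_{z'}=-\sigma_{y'}$ and $r$ is odd. Adding the two identities, we see that $r$ is linear on $E$. Hence it is linear on $\Sigma$.

\emph{End of the proof.} We now have $\partial_u^2r(x_0(u))=0$. The Laplacian of $r|_{H_u}$ also vanishes at $x_0(u)$, since $\Gamma'_u$ fixes this point and the average of $r$ is linear. So $\Delta r=0$ on an open set, and hence wherever $r$ is analytic. If $r$ is analytic on $S$, it is linear.

If $r$ is rational, let $G$ be the closure of the group generated by $\g$. It preserves $P$, so the functions $r\circ\rho$, $\rho\in G$, lie in a finite dimensional space. For small $X\in\g$ we have $\Sigma_{e^Xu}=e^X\Sigma_u$. By analyticity and continuity, all the functions $r\circ\rho$ are linear on $\Sigma_u$, with bounded coefficients. By Lemma \ref{ext}(b), $\Sigma_u$ meets every $G$-orbit, namely at a point where $x\cdot u$ is maximal. So $r$ is bounded on $S$. Its real singular set therefore has codimension at least two, and is removable for bounded harmonic functions. Thus $r$ is harmonic on $\R^n$ and $1$-homogeneous, that is, linear.
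\end{proof}

\noindent{\bf Proof of Proposition \ref{main}.}
(i) The characteristic polynomial of $\varphi_u$ is Lipschitz in $u$. Suppose that its derivative is nonzero on a set $U$. The derivative vanishes almost everywhere on each level set, so we may assume that $\varphi_u$ has infinite order for $u\in U$. By Lemma \ref{deg}, these points are nondegenerate. The closure of the group generated by $\varphi_u^2$ contains a one-parameter group. Its generator $B_u\ne0$ commutes with $\varphi_u$. We will show that $B_uf$ is linear on $H_u$, contrary to the hypothesis.

In case (a) of Lemma \ref{alt} this is clear, since $f\circ\varphi_u^2\equiv f$. Consider case (b). By Lemmata \ref{tan} and \ref{ext}(c), $B_u\in\g$. For $X\in\g$, let $r_X^\varepsilon=\omega_f(X)-\omega_g(X)^\varepsilon$. This rational function equals $Xf-Xg^\varepsilon$ on $H_u$ for $u\in U$. All the functions $\omega_f(X)$, $\omega_g(X)$ lie in the finite dimensional space $\mathcal V$ of $1$-homogeneous rational functions whose denominators divide a fixed power of $|x|^2P$.

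We claim that, for some $\varepsilon$, all $r_X^\varepsilon$ are linear. Let $Z_\varepsilon\subset\mathcal C$ be the set of $(x,u)$ for which there is $\gamma\in\Gamma(x,u)$ such that every $r_X^\varepsilon$ has the form
\begin{equation}\label{cob}
r_X^\varepsilon\equiv F_1-F_1\circ\gamma+BF_2\quad\text{on }H_u,
\end{equation}
with $F_1,F_2\in\mathcal V\otimes\C$, $B\in\g\otimes\C$ and $Bu=0$. By Chevalley's theorem, $Z_\varepsilon$ is constructible.

Take any tangency map defined near a point of $U$, and $\gamma=\varepsilon\varphi_u$ as in Lemma \ref{tan}. For $V=(Xu,(Xx)_H)$ we have $d\pi_2V=Xx$ and $d\pi_1V=X\varphi x+\varphi Bx$, with some $B\in\so(H_u)$. Since $\G$ is matched with itself, $B$ is tangent to $\G$ along $H_u$, so $B\in\g$. Equation \eqref{deq} gives $(Xf)\circ\gamma+Bg^\varepsilon\equiv Xg^\varepsilon$. The function $Bg^\varepsilon\in\mathcal V|_{H_u}$ has zero average along the flow of $B$, so it lies in $B(\mathcal V|_{H_u})$. Thus \eqref{cob} holds. The tangency map can be chosen to avoid any proper subvariety of $\mathcal C$. So one of the sets $Z_\varepsilon$ is Zariski dense, and contains a nonempty Zariski open set.

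Choose $\Omega$ with $(x_0(u),u)\in Z_\varepsilon$. For $u\in\Omega$ the algebraic group $\Gamma(x_0(u),u)$ is stable under complex conjugation. By polar decomposition, each of its components contains an element of $\Gamma_u$. Take such an element in the component of the map $\gamma$ in \eqref{cob}. The average of $r_X^\varepsilon$ over the group it generates with $\Gamma^0_u$ is linear on $H_u$. For each of the finitely many components of the bundle $\Gamma$, this is a closed condition on $u$. So one component works on an open subset of $\Omega$, and Lemma \ref{lin} proves the claim.

Returning to $u\in U$, we have on $H_u$
\[
(B_uf)\circ(\varepsilon\varphi_u)=B_u(f\circ\varepsilon\varphi_u)\equiv B_ug^\varepsilon\equiv B_uf .
\]
So the class of $B_uf$ in $L^2(S\cap H_u)$, modulo linear functions, is invariant under the flow of $B_u$. Its average along this flow is zero. Hence $B_uf$ is linear, which is the required contradiction.

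\smallskip
(ii) Integrating \eqref{eq} over equators, we get $f_e=g_e$. Suppose that neither of the odd functions $f-g^\varepsilon$ is linear. The pairs $(u,\varphi)$ with $f\circ\varphi\equiv g$ on $H_u$ form a compact real analytic set that projects onto $S$. By stratification and Sard's theorem, every open subset of $S$ contains a ball on which $\varphi_u$ can be chosen analytic.

For any such choice, almost all points are nondegenerate. Otherwise one of the cases of Lemma \ref{deg} holds on an open set. If $A=0$ there, then $\varphi$ commutes with the curvature of $S$, hence with $\so(H)$, and $\varphi=\varepsilon I$. If $\varphi=\varepsilon I$, then $f-g^\varepsilon$ is linear on an open set of planes, which we have excluded. In the third case, extend the reflection $\varepsilon\varphi_u$ to the reflection $\Phi$ of $\R^n$ in $e^\perp$. It is constant in the directions $v\perp e$, and hence on a neighborhood of $u$ in $S\cap e^\perp$. The corresponding hyperplanes contain an open set of planes, so $f\circ\Phi\equiv g^\varepsilon$. Since $\Phi u=u$, we get $\Delta(f-g^\varepsilon)(u)=0$ on an open set of $u$. Again $f-g^\varepsilon$ is linear.

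So Lemma \ref{alt} applies, and its case (a) is excluded. The foliation $\G$ depends only on $f$. Construct $\Omega$ for it, choose $\varphi_u$ analytic on a ball in $\Omega$, and apply Lemmata \ref{alt} and \ref{tan} to this choice. For some $\varepsilon$, the map $\gamma_u=\varepsilon\varphi_u$ belongs to $\Gamma_u$ on a set of positive measure, and hence on the whole ball. On $H_u$ we have $f-g^\varepsilon\equiv f-f\circ\gamma_u$, so the $\Gamma_u'$-average of $f-g^\varepsilon$ is linear. By Lemma \ref{lin}, $f-g^\varepsilon$ is linear, a contradiction.
\qed

\section{Proofs of Theorem \ref{t1} and Corollary \ref{c1}}\label{s4}

The support function of a projection is the restriction of the support function. So $f=h_K$ and $g=h_L$ satisfy \eqref{eq} with $\varphi_u\in SO(H_u)$. The absence of symmetries makes $\varphi_u$ unique; in particular, $\varphi_{-u}=\varphi_u$.

\begin{lemma}\label{lip}
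The map $u\mapsto\varphi_u$ is locally Lipschitz.
\end{lemma}

\begin{proof}
Near $u_0$, identify $H_u$ with $\R^{n-1}$ by a smooth frame. Let $F^N_u$ and $G^N_u$ be the projections of $f|_{H_u}$ and $g|_{H_u}$ onto the spherical harmonics of degrees $2,\dots,N$. They are Lipschitz in $u$, and $F_u^N\circ\varphi_u=G_u^N$. The stabilizers of $F_{u_0}^N$ form a decreasing sequence of compact Lie groups with trivial intersection, so one of them is trivial. For this $N$ the action is free near $F_{u_0}^N$. Hence $(F,\varphi)\mapsto(F,F\circ\varphi)$ is an embedding there, and its inverse is locally Lipschitz.
\end{proof}

\noindent{\bf Proof of Theorem \ref{t1}.}
If $Bf$ were linear on $H$ for a nonzero $B\in\so(H)$, the rotations $e^{tB}$ would give symmetries of $K|H$. So Proposition \ref{main}(i) applies, and the eigenspaces of $\varphi_u+\varphi_u^{-1}$ are subbundles of $TS$. The sphere has even dimension, so the Euler class of $TS$ is nonzero. It is not a product of classes of lower positive degree, and therefore $TS$ has no nonzero proper subbundle. Thus $\varphi_u+\varphi_u^{-1}=2\cos\theta\,I$ for a constant $\theta$.

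If $\sin\theta\ne0$, then $(\varphi_u-\varphi_u^{-1})/(2\sin\theta)$ is a complex structure on $H_u$ which is the same at $u$ and $-u$. It defines an orientation of $TS$ in which $H_u$ and $H_{-u}$ are oriented alike, and this is impossible. So $\varphi_u=\varepsilon I$ for all $u$. All projections of $K$ are then translates of those of $\varepsilon L$, and $K$ is a translate of $\varepsilon L$ by \cite[Theorem 3.1.3]{Ga}.
\qed

\medskip
\noindent{\bf Proof of Corollary \ref{c1}.}
The proofs of Lemma \ref{lip} and Theorem \ref{t1} work unchanged with $O(n-1)$ in place of $SO(n-1)$. Apply them to $K|J$ and $L|J$, where $\dim J=k+1$. The unique congruence on each $k$ dimensional subspace is then $\pm I$, with the same sign for all subspaces of a given $J$. Any two $k$ dimensional subspaces are joined by a chain in which consecutive members lie in a common $J$. So the sign is constant, and \cite[Theorem 3.1.3]{Ga} applies.
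\qed

\section{Proofs of Theorem \ref{t2} and Corollary \ref{c2}}\label{s5}

\begin{lemma}\label{an}
If $h_K$ is analytic on $S$ and the $k$ dimensional projections of $K$ and $L$ are congruent, where $k\ge2$, then $h_L$ is analytic on $S$.
\end{lemma}

\begin{proof}
On each great circle, $h_L$ differs from the restriction of $h_K$ to another great circle by a linear function with uniformly bounded coefficients. So it extends, as a function of the angle, holomorphically to a fixed strip, with a uniform bound. The same is true of the mean $m_x(\theta)$ of $h_L$ over the sphere of radius $\theta$ about $x\in S$, uniformly in $x$. Since $m_x$ is even, it lies within $Ce^{-\delta l}$ of a polynomial in $\cos\theta$ of degree less than $l$. The value at $x$ of the $l$-th harmonic component of $h_L$ is the integral of $m_x$ against a zonal harmonic, which is orthogonal to such polynomials and has polynomial size in $l$. So the components of $h_L$ decay exponentially, and $h_L$ is analytic.
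\end{proof}

\noindent{\bf Proof of Theorem \ref{t2}.}
By Lemma \ref{an} and Proposition \ref{main}(ii), $h_K-h_{\varepsilon L}$ is linear for some $\varepsilon=\pm1$.
\qed

\medskip
\noindent{\bf Proof of Corollary \ref{c2}.}
By Theorem \ref{t2}, on each $(k+1)$ dimensional subspace one of the two functions $h_K-h_{\varepsilon L}$ is linear. The two closed sets of subspaces so defined cover the Grassmannian, so one of them has nonempty interior. The corresponding function is analytic by Lemma \ref{an} and is linear on an open set of planes. Hence it is linear on $\R^n$.
\qed

\end{document}
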